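# Effective branching in random media without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study critical super-Brownian motion and branching Brownian motion in $\mathbb R^d$, $d\ge2$, whose branching mechanism is a stationary random field with finite range of dependence. We prove that the log-Laplace equation homogenizes with no moment or tail assumption. The effective mechanism is a nonlinear capacity and need not be an average of the medium. When it is regularly varying, we obtain a quenched invariance principle, the hydrodynamic fluctuation limit, a clumping limit, and Kolmogorov and Yaglom theorems. In particular, the fluctuation limit left open by Fleischmann, Mörters and Wachtel exists, and we identify it. Their finite-variance process itself rescales to super-Brownian motion with stable branching.

## 1. Introduction

### 1.1 Previous results

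Write $S_t$ for the Brownian semigroup, $p_t$ for its kernel, and $(W,P_x,E_x)$ for Brownian motion. The symbols $\mathsf P,\mathsf E$ refer to the medium, and $\mathbb P,\mathbb E$ to the branching process given the medium.

Dawson, Fleischmann and Gorostiza [DFG] showed that a random branching rate with finite mean produces the same hydrodynamic fluctuations as the averaged rate. For infinite mean, the best result I know is due to Fleischmann, Mörters and Wachtel [FMW]. They consider super-Brownian motion $X$ with the *stable catalyst*
$$\psi(x,u)=b\,\Xi(B(x,1))\,u^2,\qquad \mathsf E e^{-\langle\Xi,f\rangle}=e^{-\int f^\gamma},\quad 0<\gamma<1,\ b>0. \tag{1.1}$$
The critical dimension for such media is $2/\gamma$ [DF]. Let $d>2/\gamma$, $\varkappa=(\gamma d-2)/(1+\gamma)$, $X^k_t=k^{-d}X_{k^2t}(k\,\cdot)$ and $X^k_0=\mu$. Set
$$\mathcal L=\int_0^{t_m}\Big\langle\mu,S_r\Big[\Big(\sum_{j:\,t_j>r}S_{t_j-r}\varphi_j\Big)^{1+\gamma}\Big]\Big\rangle dr. \tag{1.2}$$
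Under an energy condition on $\mu$, they prove that
$$\log\mathbb E\exp\Big(-k^\varkappa\sum_{j=1}^m\langle X^k_{t_j}-S_{t_j}\mu,\varphi_j\rangle\Big) \tag{1.3}$$
lies asymptotically between $\underline c\,\mathcal L$ and $\overline c\,\mathcal L$ in $\mathsf P$-probability, where $\underline c<\overline c$. They leave the existence of a limit open. They also expect analogous results for general media of infinite mean.

Clumping in a stable medium is known in dimension one [DFM]. For branching random walks in an i.i.d. medium with two finite-variance offspring laws, quenched survival asymptotics are due to Engländer and Peres [EP] and to Chen, Gu and Zhao [CGZ], who also proved the Yaglom theorem. The general infinite-variance theorems of [CKM] assume Perron–Frobenius behaviour, which excludes Brownian motion on $\mathbb R^d$.

### 1.2 Setting

Throughout, $d\ge2$. The medium is a jointly measurable random function $\psi:\mathbb R^d\times[0,\infty)\to[0,\infty)$ with $\psi(x,0)=0$. We assume:

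* **(A1)** $\psi(\cdot,1)$ is locally bounded. The ratio $\psi(x,u)/u$ is nondecreasing in $u$ and tends to $0$ as $u\downarrow0$. The ratio $\psi(x,u)/u^2$ is nonincreasing.
* **(A2)** $\psi$ is stationary in $x$, and $\mathsf P(\psi(0,1)>0)>0$.
* **(A3)** For some $r_0\ge1$, the restrictions of $\psi$ to sets at distance at least $r_0$ are independent.

For bounded $f\ge0$, let $V_tf$ be the bounded nonnegative solution of
$$u_t+\int_0^tS_{t-s}\psi(\cdot,u_s)\,ds=S_tf, \tag{1.4}$$
and put $D_tf=S_tf-V_tf$. A number $\theta$ also denotes the constant function.

Two families of processes are covered.

* **Superprocesses.** Here $\psi(x,u)=\xi(x)u^2+\int(e^{-ur}-1+ur)\,n(x,dr)$, and $\mathbb E e^{-\langle X_t,f\rangle}=e^{-\langle X_0,V_tf\rangle}$.
* **Branching Brownian motions.** With rate $\xi(x)$ and mean-one offspring generating function $F_x$, take $\psi(x,u)=\xi(x)(F_x(1-u)-1+u)$ for $u\le1$, and $\psi(x,u)=u\psi(x,1)$ for $u>1$. Then $1-\mathbb E_{\delta_x}e^{-\langle X_t,f\rangle}=V_t(1-e^{-f})(x)$.

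The monotonicity conditions in (A1) hold because $\partial_u^2\psi$ is nonnegative and nonincreasing (for particles, on $(0,1]$). We use the processes only through these Laplace functionals and the Markov property.

**The effective mechanism.** Put
$$\lambda(t,\theta)=\theta^{-1}\mathsf E\,D_t\theta(0),\qquad \omega(t)=(\log(e+t))^{-1/4}.$$
Let $\tau=\tau(\theta)$ be the unique solution of $\lambda(\tau,\theta)=\omega(\tau)$, and define
$$\rho(\theta)=\omega(\tau)/\tau,\qquad \Psi(\theta)=\theta\rho(\theta). \tag{1.5}$$
Thus $\Psi(\theta)$ is the mean absorption rate at level $\theta$, measured until a small fraction of $\theta$ has been absorbed. Section 2 shows that $\rho$ is continuous and nondecreasing, with $\rho(0+)=0$. Let $\bar V_t$ and $\bar D_t$ be the operators for the deterministic mechanism $\Psi$.

### 1.3 New results

We write $\operatorname{neg}(T)$ for any quantity that is $O((\log T)^{-p})$ for every $p$. For $\alpha\in[0,1]$ let $w(x)=e^{-\alpha|x|}$. For a modulus of continuity $\varpi$, let $\mathcal F(\alpha,\varpi)$ consist of the functions satisfying
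$$0\le\varphi\le w,\qquad |\varphi(x+h)-\varphi(x)|\le\varpi(|h|)\,w(x)\quad(|h|\le1).$$

**Theorem 1 (homogenization).** Assume (A1)–(A3), and fix $A\ge1$ and $\delta>0$. There are stationary random fields $\mathcal E_N\ge0$, nonincreasing in $N$, with $\mathsf E\,\mathcal E_N(0)=\operatorname{neg}(N)$ and the following property. If $N\ge N_0(A,\delta,\varpi)$,
$$N\le Ak^2,\qquad A^{-1}N^{-(d-2)/4}\le N\rho(\theta)\le A,$$
and $f=\theta\varphi(\cdot/k)$ with $\varphi\in\mathcal F(\alpha,\varpi)$, then
$$|V_tf(y)-\bar V_tf(y)|\le N\Psi(\theta)\,w(y/k)\,(\delta+\mathcal E_N(y))\qquad(t\le N,\ y\in\mathbb R^d).$$

The nonlinear effect itself has size $N\Psi(\theta)$, so the estimate is fine enough to determine fluctuations.

**Theorem 2 (computing $\Psi$).** As $\theta\downarrow0$, the following hold.

(i) With $\sigma=\lim_{u\downarrow0}\psi(0,u)/u^2$, we have $\Psi(\theta)/\theta^2\to\mathsf E\sigma\in(0,\infty]$.

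(ii) Let $d\ge3$. For a cube $B$ put $\operatorname{Cap}_B(\theta)=\int_B\psi(x,h(x))\,dx$, where $h\ge0$ solves $\frac12\Delta h=1_B\psi(\cdot,h)$ and $h(\infty)=\theta$. Then, for $L\in r_0\mathbb N$,
$$\limsup_{\theta\downarrow0}\Big|\frac{\mathsf E\operatorname{Cap}_{[0,L]^d}(\theta)}{L^d\,\Psi(\theta)}-1\Big|\le \frac CL .$$

(iii) Let $\psi(x,u)=u^2\sum_ia_i\vartheta(x-z_i)$. Here $\vartheta\ge0$ is bounded with compact support and $\|\vartheta\|_1>0$. The points $(z_i,a_i)$ are Poisson with intensity $dz\,\nu(da)$, where $\int(1\wedge a)\,\nu(da)<\infty$. Suppose $\bar\nu(a)=\nu(a,\infty)$ is regularly varying at infinity with index $-\gamma$, $0<\gamma<1$.

If $d\ge3$, then
$$\Psi(\theta)\sim\theta\,\bar\nu(1/\theta)\int_0^\infty K(a)\,\gamma a^{-1-\gamma}da,$$
where $K(a)=a\int\vartheta U^2$ and $U\ge0$ solves $\frac12\Delta U=a\vartheta U^2$, $U(\infty)=1$.

If $d=2$, then
$$\Psi(\theta)\sim\|\vartheta\|_1^\gamma\,\mathrm B(1+2\gamma,1-\gamma)\,\theta\chi\,\bar\nu(\chi/\theta),\qquad\chi=\frac{2\pi}{\gamma\log(1/\theta)}.$$

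The next two theorems also assume:

* **(R)** $\rho$ is regularly varying at $0$ with index $\gamma\in(0,1]$.

Let $\mu$ be a measure with $\int e^{-\alpha|x|}\mu(dx)<\infty$ for all $\alpha>0$, and put $\mu_k(B)=\mu(B/k)$. Test functions are nonnegative, continuous and exponentially decaying. In Theorem 3, a particle system "started from" a measure has a Poisson initial configuration with that intensity.

**Theorem 3 (scaling limits).** Assume (A1)–(A3) and (R). Let $c>0$ and $k\to\infty$.

(a) *Invariance principle.* Suppose $k^2\rho(\theta_k)\to c$, and start from $\theta_k^{-1}\mu_k$. Then $\theta_kX_{k^2t}(k\,\cdot)$ converges to super-Brownian motion with mechanism $cu^{1+\gamma}$ started from $\mu$.

(b) *Fluctuations.* Suppose $d>2/\gamma$ and $k^{d+2}\Psi(\theta_k)\to c$, and start from $k^d\mu_k$. Then $\theta_k(X_{k^2t}(k\,\cdot)-k^dS_t\mu)$ converges to the generalized $(1+\gamma)$-stable Ornstein–Uhlenbeck process $Y$ of [DFG], determined by
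$$\log E\exp\Big(-\sum_j\langle Y_{t_j},\varphi_j\rangle\Big)=c\,\mathcal L.$$

(c) *Clumping.* Suppose $d<2/\gamma$ and $N_k\rho(k^{-d})\to c$, and start from $k^d\mu_k$. Then $k^{-d}X_{N_kt}(k\,\cdot)$ converges to the superprocess with no motion and mechanism $cu^{1+\gamma}$ started from $\mu$.

In each case, the quenched Laplace transforms of the finite-dimensional distributions converge in $\mathsf P$-probability. If $\mu$ has a bounded density or $\mu=\delta_0$, they converge for almost every medium, simultaneously for all times and test functions.

Convergence cannot hold in general in the Skorokhod $J_1$ topology: for (1.1) the process is continuous, while the limits jump.

**Theorem 4 (Kolmogorov and Yaglom).** Assume (A1)–(A3) and (R), and choose $q(t)$ with $\rho(q(t))=1/(\gamma t)$. Start with one particle, or unit mass, at the origin. For superprocesses, assume also that almost surely
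$$\psi(x,u)\ge c(1+|x|)^{-p}u^2\quad\text{for some random }c,p>0. \tag{1.6}$$
Then, for almost every medium and all $a>0$, as $t\to\infty$,
$$\mathbb P(X_t\ne0)\sim q(t),\qquad \mathbb E\big[e^{-aq(t)\langle X_t,1\rangle}\mid X_t\ne0\big]\to1-(1+a^{-\gamma})^{-1/\gamma}.$$

The limit is the law found by Zolotarev and Slack for non-spatial branching [S].

**Corollary 5 (the stable catalyst).** Consider (1.1) in $d\ge3$. With $K$ as in Theorem 2(iii) for $\vartheta=1_{B(0,1)}$, put
$$c_*=\frac{\gamma b^\gamma}{\Gamma(1-\gamma)}\int_0^\infty K(a)\,a^{-1-\gamma}da.$$
Then $\Psi(\theta)\sim c_*\theta^{1+\gamma}$, and the following hold.

1. If $d>2/\gamma$, then (1.3) converges to $c_*\mathcal L$ in probability, with no energy condition. The convergence is almost sure when $\mu$ has a bounded density.
2. Started from $k^{2/\gamma}\mu_k$, the process $k^{-2/\gamma}X_{k^2t}(k\,\cdot)$ converges to super-Brownian motion with mechanism $c_*u^{1+\gamma}$. When $d=2/\gamma$, this is the hydrodynamic scaling.
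3. Almost surely, $\mathbb P_{\delta_0}(X_t\neq0)\sim(\gamma c_*t)^{-1/\gamma}$.

In $d=2$, Theorems 3 and 4 apply with
$$\Psi(\theta)\sim\pi b^\gamma\frac{\Gamma(1+2\gamma)}{\Gamma(2+\gamma)}\Big(\frac2{\gamma\log(1/\theta)}\Big)^{1-\gamma}\theta^{1+\gamma}.$$

### 1.4 The idea

At level $\theta$, a catalyst atom much larger than $1/\theta$ acts as a hard obstacle. It contributes its capacity rather than its mass. For (1.1) such atoms have density of order $\theta^\gamma$, which explains the exponent $1+\gamma$.

Capacitary effective terms go back to Cioranescu and Murat [CM]. See [GHV] for random holes, and [MM] for the same saturation effect with non-integrable linear potentials.

Our main tool is a nonlinear Bonferroni inequality, Lemma 6(d). It reduces a short time step to a sum of independent, bounded block contributions. We then join the steps by the classical consistency-and-stability argument.

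Constants $c,C$ may depend on $d$, the law of the medium and $A$, but not on $\delta,\theta,T,L$. Thresholds and $\operatorname{neg}$ terms may depend on $\delta$.

## 2. Comparison inequalities

We use the following standard comparison principle. Suppose $z_t=S_tz_0+\int_0^tS_{t-s}h_s\,ds$, with absolutely convergent integrals. If $h\le e$ on $\{z>0\}$, where $e\ge0$, then
$$z_t\le S_tz_0^++\int_0^tS_{t-s}e_s\,ds. \tag{2.1}$$
To prove it, stop the martingale $z_{t-s}(W_s)+\int_0^sh_{t-r}(W_r)\,dr$ when $z_{t-s}(W_s)$ first becomes nonpositive.

By (A1), $\psi$ is nondecreasing and locally Lipschitz in $u$. Hence (2.1) gives uniqueness in (1.4). For existence, the solutions for $\psi1_{B(0,R)}$ decrease, as $R\to\infty$, to a bounded solution of the differential equation. Optional stopping and monotone convergence then give (1.4). Uniqueness implies the semigroup property.

A superscript $B$ on $V$ or $D$ indicates the mechanism $\psi1_B$.

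**Lemma 6.**

(a) We have $V_tf-V_tg\le S_t(f-g)^+$ and $D_tf-D_tg\le S_t(f-g)^+$.

(b) The function $V_t\theta$ is nonincreasing in $t$. For $a\ge1$,
$$aD_t\theta\le D_t(a\theta)\le a^2D_t\theta.$$
Also, $D_t\theta/\theta\to0$ pointwise as $\theta\downarrow0$.

(c) The quantity $D_tf$ is nondecreasing and countably subadditive as a function of the mechanism.

(d) Let the sets $B_i$ be disjoint, and put $\eta_i=\theta^{-1}\sup_{B_i}\sum_{j\ne i}D^{B_j}_T\theta$. Then
$$D_T\theta\ge\sum_i\big((1-\eta_i)^+\big)^2D^{B_i}_T\theta .$$

*Proof.* (a) The first inequality is (2.1). In particular $V_t$ is monotone, and so is $D_tf=\int_0^tS_{t-s}\psi(\cdot,V_sf)\,ds$. Therefore
$$D_tf-D_tg\le D_t(f\vee g)-D_tg\le S_t(f-g)^+.$$

(b) We have $V_{t+s}\theta=V_tV_s\theta\le V_t\theta$. Since $\psi(x,au)\ge a\psi(x,u)$, comparison gives $V_t(a\theta)\le aV_t\theta$. This is the lower bound. Inserting it into the integral for $D_t(a\theta)$ and using $\psi(x,au)\le a^2\psi(x,u)$ gives the upper bound. Finally, the Feynman–Kac formula gives
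$$\theta^{-1}V_t\theta(x)\ge E_x\exp\Big(-\int_0^t\theta^{-1}\psi(W_s,\theta)\,ds\Big)\to1 .$$

(c) Monotonicity follows from (2.1). If $\psi=\sum\psi_i$, the solution for $\psi$ lies below the solution for each $\psi_i$. Insert this into the integral for $D_t$.

(d) By (c), we may assume that $\psi$ vanishes outside $\bigcup B_i$. Write
$$u_t=V_t\theta=\theta-\sum_iI_i(t),\qquad I_i(t)=\int_0^tS_{t-s}[1_{B_i}\psi(\cdot,u_s)]\,ds.$$
As in (c), $I_j(t)\le D^{B_j}_T\theta$ for $t\le T$. Suppose $\eta_i<1$ and put $\theta'=(1-\eta_i)\theta$. Then $u\ge\theta'-I_i$ on $[0,T]\times B_i$.

The function $z_t=D^{B_i}_t\theta'-I_i(t)$ has source $1_{B_i}[\psi(\cdot,\theta'-D_t^{B_i}\theta')-\psi(\cdot,u_t)]$. This source is nonpositive where $z>0$. By (2.1) and (b),
$$I_i(T)\ge D^{B_i}_T\theta'\ge(1-\eta_i)^2D^{B_i}_T\theta.$$
Sum over $i$. ∎

By stationarity,
$$\lambda(t,\theta)=\theta^{-1}\int_0^t\mathsf E\,\psi(0,V_s\theta(0))\,ds. \tag{2.2}$$
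Thus $\lambda(\cdot,\theta)$ is continuous, nondecreasing and concave, and it vanishes at $0$. By (A2) it is positive for $t>0$. Lemma 6(b) gives $\lambda(t,\theta)\le\lambda(t,a\theta)\le a\lambda(t,\theta)$ for $a\geq 1$, and $\lambda(t,0+)=0$.

It follows that $\tau$ is well defined, continuous and nonincreasing, with $\tau(0+)=\infty$. This gives the stated properties of $\rho$. The semigroup $\bar V$ exists by approximating $\Psi$ with nondecreasing Lipschitz functions. It is unique and satisfies Lemma 6(a), by (2.1).

## 3. Concentration during one time step

Put $\ell(T)=T^{-(d-2)/3}(\log T)^{-1/2}$.

**Proposition 7.** For each $\delta\in(0,1)$ there is $\lambda_0>0$ with the following property. For large $T$, uniformly over $\theta$ such that $\lambda=\lambda(T,\theta)\in[\ell(T),\lambda_0]$,
$$\mathsf E\big(|\theta^{-1}D_T\theta(0)-\lambda|-\delta\lambda\big)^+\le\lambda\operatorname{neg}(T).$$

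*Proof.* Let $a=1/(20d)$ and $R=T^{1/2-a}$. Let $L$ be a multiple of $r_0$ with $2r_0\le L\le2T^a$. For $z\in L\mathbb Z^d$ define
$$B_z=z+[0,L-r_0)^d,\qquad Y_z=\theta^{-1}D^{B_z}_T\theta,\qquad M_z=T^{-1}\int Y_z,$$
and put
$$\Sigma=\sum_zY_z,\qquad\eta_z=\sup_{B_z}\sum_{z'\ne z}Y_{z'}.$$
By (A3), the $Y_z$ are independent, and $\eta_z$ is independent of $Y_z$.

Let $\bar{\mathsf E}$ denote expectation over the medium and an independent uniform point $x\in[0,L)^d$. Set
$$\lambda_L=\bar{\mathsf E}\,\Sigma(x)=TL^{-d}\,\mathsf EM_0 .$$

**Step 1: deterministic bounds for a block.** By Feynman–Kac, $Y_z(x)$ is at most the probability of hitting $\bar B_z$ by time $T$. For $B=\bar B_z$, the strong Markov property gives
$$\int P_x(W\text{ hits }B\text{ by time }T)\,dx\le\frac{2T|B|}{\inf_{y\in B}\int_0^TP_y(W_s\in B)\,ds}\le\kappa T. \tag{3.1}$$
Here $\kappa=CL^{d-2}$ if $d\ge3$, and $\kappa=C/\log T$ if $d=2$. We used $P_y(W_s\in B)\ge cL^ds^{-d/2}$ for $s\ge L^2$. In particular, $M_z\le\kappa$.

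The function $m_{z,s}=\theta^{-1}1_{B_z}\psi(\cdot,V^{B_z}_s\theta)$ is nonincreasing in $s$, and $\int_0^T\|m_{z,s}\|_1ds=TM_z$. Put $g=\int_0^{2T}p_s\,ds$. Since $D^{B_z}_t\theta$ increases in $t$, averaging over $t\in[T,2T]$ gives
$$Y_z\le g*\pi_z,\qquad \pi_z=T^{-1}\int_0^{2T}m_{z,s}\,ds,\qquad\|\pi_z\|_1\le2M_z. \tag{3.2}$$

The kernel $g$ is radially decreasing and has integral $2T$. It satisfies $g(y)\le C\log T$ for $|y|\ge r_0$, and $\int_{|y|\le3R}g\le CR^2\log T$.

If $|z|\ge2\sqrt d\,L$, then (3.2) gives $Y_z\le2M_zg(z/2)$ on $[0,L)^d$. For these $z$ we also have $g(z/2)\le g(y/4)$ for $y\in z+[0,L)^d$, so sums can be bounded by integrals. Hence $\eta_0\le H_1+H_2$, where
$$H_1=\sum_{0<|z|<R}\sup_{B_0}Y_z,\qquad H_2=\sum_{|z|\ge R}2M_zg(z/2),$$
and
$$\mathsf EH_1+\bar{\mathsf E}\sum_{|z|<R}Y_z\le C\lambda_L\frac{(L^d+R^2)\log T}T\le C\lambda_LT^{-a},\qquad\mathsf EH_2\le C\lambda_L. \tag{3.3}$$

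**Step 2: comparing the means.** Lemma 6(d), independence and (3.3) give
$$\lambda\ge\lambda_L(1-2\mathsf E\eta_0)\ge\lambda_L(1-C_1\lambda_L)$$
for every $\theta$.

By Lemma 6(b) and dominated convergence, $\lambda_L$ is continuous in $\theta$ and vanishes as $\theta\downarrow0$. If $\lambda_L\ge1/(2C_1)$, equality therefore holds at some $\theta'\le\theta$. This forces $\lambda\ge\lambda(T,\theta')\ge1/(4C_1)$. Consequently, $\lambda<1/(4C_1)$ implies $\lambda_L\le2\lambda$.

Taking $L=2r_0$, we find $\theta^{-1}\mathsf E\int D^Q_T\theta\le C\lambda$ for every cube $Q$ of side $r_0$. For general $L$, the complement $\mathcal C$ of the blocks consists of at most $CL^{d-1}$ such cubes per period. By subadditivity,
$$\theta^{-1}\bar{\mathsf E}D_T^{\mathcal C}\theta\le C\lambda/L. \tag{3.4}$$
Since $D_T\theta\le\theta\Sigma+D_T^{\mathcal C}\theta$, we conclude that
$$|\lambda_L-\lambda|\le C\lambda(\lambda+1/L)\qquad\text{whenever }\lambda<1/(4C_1). \tag{3.5}$$

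From now on take $L\in[T^a,2T^a]$ and $\ell(T)\le\lambda\le\lambda_0<1/(4C_1)$.

**Step 3: distant blocks.** Let $H=\sum_{|z|\ge R}\zeta_z$, where the $\zeta_z$ are independent and $0\le\zeta_z\le2M_zg(z/2)$. We claim that
$$\mathsf E(|H-\mathsf EH|-\delta\lambda)^+\le\lambda\operatorname{neg}(T). \tag{3.6}$$

If $d\ge3$, each summand is at most $C(L/R)^{d-2}$, and $\mathsf EH\le C\lambda$. Thus
$$\operatorname{Var}H\le C(L/R)^{d-2}\lambda\le C\lambda^2\,T^{-(d-2)(1/6-2a)}\sqrt{\log T},$$
which proves (3.6).

If $d=2$, then $g(y)=g_1(y/\sqrt T)$, where $g_1(y)\le C+\pi^{-1}\log^+(1/|y|)$ and $g_1$ has Gaussian decay. Hence $\int g^2e^g\le CT$. For $|\beta|\le1/(2\kappa)$, the inequality $e^s\le1+s+s^2e^{|s|}$ gives
$$\log\mathsf Ee^{\beta(H-\mathsf EH)}\le4\beta^2\kappa\,\mathsf EM_0\sum_{|z|\ge R}(g^2e^g)(z/2)\le C\beta^2\kappa\lambda.$$
Take $|\beta|=c\delta/\kappa$ with $c$ small. The left side of (3.6) is then at most $2|\beta|^{-1}\exp(-c'\delta^2\lambda\log T)$. This proves (3.6), because $\lambda\ge(\log T)^{-1/2}$.

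**Step 4: the mean of $\Sigma$ is almost constant.** We have $\mathsf E\Sigma=\int_0^TS_{T-s}m_s\,ds$, where $m_s=\sum_z\mathsf Em_{z,s}$ is periodic. Its spatial mean $\bar m_s$ is nonincreasing, and $\int_0^T\bar m_s\,ds=\lambda_L$. Using $\|p_r(\cdot+h)-p_r\|_1\le C|h|/\sqrt r$, and then Chebyshev's inequality for oppositely monotone functions, we get
$$\bar{\mathsf E}\,|\mathsf E\Sigma(x)-\lambda_L|\le CL\int_0^T\frac{\bar m_s\,ds}{\sqrt{T-s}}\le\frac{CL\lambda_L}{\sqrt T}.$$
Combine this with (3.3) and with (3.6) for $\zeta_z=Y_z(x)$. The result is
$$\bar{\mathsf E}(|\Sigma-\lambda_L|-\delta\lambda)^+\le\lambda\operatorname{neg}(T). \tag{3.7}$$

**Step 5: conclusion.** Decrease $\lambda_0\le\delta$ so that $\mathsf EH_2+\delta\lambda\le\delta/4$. Then (3.3) and (3.6) imply $\mathsf P(\eta_0>\delta)=\operatorname{neg}(T)$. By Lemma 6(c) and (d),
$$(1-2\delta)\Sigma-\sum_z1_{\{\eta_z>\delta\}}Y_z\le\theta^{-1}D_T\theta\le\Sigma+\theta^{-1}D^{\mathcal C}_T\theta .$$
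By independence, the subtracted sum has mean $\lambda_L\mathsf P(\eta_0>\delta)$. Now use (3.4), (3.5), (3.7) and the stationarity of $D_T\theta$. This proves the assertion with $C\delta$ in place of $\delta$, which suffices. ∎

## 4. Proof of Theorem 1

### 4.1 The absorption rate does not depend on the time step

**Lemma 8.** For each $\delta>0$ there is $\lambda_1>0$ such that, for large $T$,
$$\ell(T)\le T\rho(\theta)\le\lambda_1\quad\Longrightarrow\quad|\lambda(T,\theta)-T\rho(\theta)|\le\delta T\rho(\theta).$$

*Proof.* Assume $\delta\le1/6$ and abbreviate $\lambda(t)=\lambda(t,\theta)$. Let $s=T\wedge\tau$ and $s'=T\vee\tau$. Both are large, since $\omega(\tau)/\tau\le\lambda_1/T$. Concavity gives
$$\lambda(s)\ge s\rho(\theta)\ge\ell(s),\qquad\lambda(s')\le\lambda_1\vee\omega(\tau).$$
We may therefore assume $\lambda(s')<\min(\delta/8,\lambda_0)$. By Proposition 7, the field $e=|\theta^{-1}D_s\theta-\lambda(s)|$ has mean at most $2\delta\lambda(s)$.

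For $0<a\le1$, Lemma 6(b) gives $V_s(a\theta)\le\theta(a-a^2\lambda(s)+e)$. Define $a_0=1$ and $a_{j+1}=a_j-a_j^2\lambda(s)$, so that $a_j\le(1+j\lambda(s))^{-1}$. Lemma 6(a), stationarity and induction give
$$\mathsf E(\theta^{-1}V_{js}\theta(0)-a_j)^+\le2\delta j\lambda(s).$$
Hence
$$\lambda(js)\ge(1-3\delta)\,j\lambda(s)\qquad\text{if }j\lambda(s)\le\delta. \tag{4.1}$$

Let $n=\lceil s'/s\rceil$. Then $\lambda(ns)\le2\lambda(s')<\delta/4$. If $n\lambda(s)>\delta$, some $j<n$ has $j\lambda(s)\in[\delta/2,\delta]$, and (4.1) gives the contradiction $\lambda(js)\ge\delta/4$. So (4.1) applies with $j=n$, and
$$\frac{\lambda(s)}s\ge\frac{\lambda(s')}{s'}\ge\frac{\lambda(ns)}{ns}\ge(1-3\delta)\frac{\lambda(s)}s.$$
The first two ratios are $\rho(\theta)$ and $\lambda(T)/T$ in some order. Rename $\delta$. ∎

### 4.2 One error field controls all levels

**Lemma 9.** Let $1/\delta\ge2$ be an integer. There is $\lambda_2>0$ with the following property. If $T$ is large and $2\ell(T)/\delta\le Tr\le\lambda_2$, there is a stationary field $Z\ge0$ such that
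$$|D_T\theta-T\Psi(\theta)|\le\theta Tr\,(4\delta+Z)\qquad\text{for all }\theta\text{ with }\rho(\theta)\le r. \tag{4.2}$$
Moreover, $\mathsf EZ(0)=\operatorname{neg}(T)$ uniformly in $r$.

*Proof.* For $1\le i\le1/\delta$, let $\theta_i$ be the largest solution of $\rho(\theta_i)=i\delta r$. Put
$$Z=\sum_i\Big(\Big|\frac{D_T\theta_i}{\theta_iTr}-i\delta\Big|-3\delta\Big)^+.$$
Lemma 8 and Proposition 7 give $\mathsf EZ(0)=\operatorname{neg}(T)$. Both $D_T\theta/\theta$ and $\rho(\theta)$ are nonnegative and nondecreasing in $\theta$. Interpolating between consecutive levels gives (4.2). ∎

Take expectations in (4.2) and use $D_T\theta'\ge(\theta'/\theta)^2D_T\theta$ for $\theta'\le\theta$. Under the same conditions, this yields
$$0\le\Psi(\theta)-\Psi(\theta')\le Cr(\theta-\theta')+C\delta r\theta. \tag{4.3}$$

### 4.3 Joining the steps

It suffices to prove Theorem 1 with $C\delta$ in place of $\delta$, for $\delta$ as in Lemma 9.

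Call $(N',r)$ *admissible* if both numbers are integer powers of $2$ and
$$A^{-1}(N')^{-(d-2)/4}\le N'r\le4A.$$
For each $N'$ there are $O(\log N')$ admissible values of $r$. Put $T=N'/n$, where
$$n=\lceil(\log N')^2\rceil\quad(d\ge3),\qquad n=\lceil(\log N')^{1/4}\rceil\quad(d=2).$$
Uniformly over admissible pairs, as $N'\to\infty$,
$$Tr\to0,\qquad Tr/\ell(T)\to\infty,\qquad e^{-cn}=o(Tr)\ \text{ for every }c>0. \tag{4.4}$$
Lemma 9 therefore provides a field $Z=Z_{N',r}$.

Given $N$ and $\theta$ as in the theorem, take the admissible pair with $N\le N'<2N$ and $\rho(\theta)\le r<2\rho(\theta)$. Write $w_k=w(\cdot/k)$. The bound $p_s(z)e^{|z|/k}\le2^{d/2}e^{s/k^2}p_{2s}(z)$ gives
$$S_s(w_kh)\le Cw_kS_{2s}h\qquad(h\ge0,\ s=O(k^2)). \tag{4.5}$$
Let $v_s=\bar V_sf$ for $s\le N'$. Translation invariance, Lemma 6(a) and (4.5) give
$$0\le v_s\le\theta\wedge C\theta w_k,\qquad|v_s(y+h)-v_s(y)|\le C\theta\,\varpi(|h|/k)\,w_k(y)\quad(|h|\le k). \tag{4.6}$$

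Choose $\varepsilon\in(0,1]$ with $\varpi(\varepsilon)\le\delta$. Fix $s$ and $y$. Let $\theta^-$ and $\theta^+$ be the infimum and supremum of $v=v_s$ on $B(y,\varepsilon k)$. Then
$$\theta^+\le\theta\wedge C\theta w_k(y),\qquad\theta^+-\theta^-\le C\delta\theta w_k(y).$$
Since $k^2/T\ge n/(2A)$, Gaussian tails and (4.4) show that, for $t\le T$ and large $N$,
$$S_t(v-\theta^+)^+(y)+S_t(\theta^--v)^+(y)\le C\theta w_k(y)e^{-c\varepsilon^2n}\le\delta\theta Tr\,w_k(y).$$
By Lemma 6(a), up to this error, $D_tv(y)$ lies between $D_t\theta^-(y)$ and $D_t\theta^+(y)$. The same holds for $\bar D_t$.

For constants $\theta'\le\theta$ we have
$$T\Psi((1-Tr)\theta')\le\bar D_T\theta'\le T\Psi(\theta').$$
Combining these facts with (4.2) and (4.3) gives
$$|V_Tv-\bar V_Tv|\le C\theta Tr\,w_k\,(\delta+Z). \tag{4.7}$$
For an incomplete step $t\le T$, we use $0\le D_t\theta^+\le D_T\theta^+$ and its analogue for $\bar D$. This gives
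$$|V_tv-\bar V_tv|\le C\theta Tr\,w_k\,(1+Z). \tag{4.8}$$

Now write $t=mT+t'$ with $0\le t'<T$ and $m\le n$. Lemma 6(a) gives the telescoping bound
$$|V_tf-v_t|\le\sum_{i=0}^{m-1}S_{iT}\,|V_Tv_{t-(i+1)T}-v_{t-iT}|+S_{mT}|V_{t'}f-v_{t'}|.$$
By (4.5), (4.7) and (4.8), the right side is at most
$$CN\Psi(\theta)\,w_k\Big(\delta+\frac1n+\frac1n\sum_{i=0}^nS_{2iT}Z_{N',r}\Big).$$
For large $N$, define
$$\mathcal E_N=C\sum_{\substack{(N',r)\text{ admissible}\\N'\ge N}}\frac1n\sum_{i=0}^nS_{2iT}Z_{N',r}.$$
This field is stationary and nonincreasing in $N$, and its mean is $\operatorname{neg}(N)$. It does not depend on $\theta,k,\varphi,\alpha$ or $\varpi$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

By (1.5) and (2.2),
$$\Psi(\theta)=\frac1\tau\int_0^\tau\mathsf E\,\psi(0,V_s\theta(0))\,ds,\qquad \theta^{-1}\mathsf E\,D_\tau\theta(0)=\omega(\tau)\to0. \tag{5.1}$$

**Part (i).** By (A1),
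$$\mathsf E\big[\theta^{-2}\psi(0,\theta)\,(\theta^{-1}V_\tau\theta(0))^2\big]\le\Psi(\theta)/\theta^2\le\mathsf E\sigma.$$
Since $\theta^{-1}V_\tau\theta(0)\to1$ in probability, Fatou's lemma proves the claim. In particular,
$$\rho(\theta)\ge c\theta\qquad\text{for small }\theta. \tag{5.2}$$

**Part (ii).** Fix $L$, and let $B=B_0$ be the block from Section 3. The decreasing limit $h=\lim_{t\to\infty}V^B_t\theta$ satisfies
$$\theta-h=G*m,\qquad m=1_B\psi(\cdot,h),\qquad G=\int_0^\infty p_s\,ds.$$
It is the function in the statement, which is unique by the maximum principle. Thus $\|m\|_1=\operatorname{Cap}_B(\theta)$.

The function $V^B_t\theta-h$ is nonnegative and solves the heat equation outside $\bar B$. Let $\mathcal H$ be the event that $W$ hits $\bar B$ by time $\tau$. Then $(V^B_\tau\theta-h)(x)\ge E_x[(\theta-h)(W_\tau);\mathcal H^c]$. Together with $V^B_s\theta\ge h$, this gives
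$$0\le D^B_\tau\theta(x)-\int_0^\tau S_sm(x)\,ds\le E_x[(G*m)(W_\tau);\mathcal H].$$
Integrate in $x$ and reverse time. The right side becomes
$$\int(G*m)(y)\,P_y(\mathcal H)\,dy\le C\|m\|_1\Big(\int P_y(\mathcal H)\,dy\Big)^{2/d}\le C_L\|m\|_1\tau^{2/d}.$$
The first inequality uses $G(y)=C|y|^{2-d}$ and $0\le P_y(\mathcal H)\le1$. The second uses (3.1).

For $T=\tau$ we therefore have $\theta M_0=(1+o(1))\operatorname{Cap}_B(\theta)$, uniformly in the medium. Now apply (3.5) with $\lambda=\tau\rho(\theta)\to0$. Normalizing by the volume $(L-r_0)^d$ of the block instead of $L^d$ costs a factor $1+O(1/L)$.

**Part (iii).** Let $U^a_s$ solve $\partial_sU=\frac12\Delta U-a\vartheta U^2$ with $U_0=1$. Put
$$K_\tau(a)=\frac1\tau\int_0^\tau\!\!\int a\vartheta\,(U^a_s)^2\,dy\,ds=\frac1\tau\int(1-U^a_\tau).$$
In this proof let $\chi=1$ if $d\ge3$, and $\chi=2\pi/\log\tau$ if $d=2$. The function $K_\tau$ is nondecreasing, $K_\tau(a)/a$ is nonincreasing, and $K_\tau(a)\le C(a\wedge\chi)$ by (3.1). By (5.2), $\tau\le C/\theta$, so $\chi=\theta^{o(1)}$.

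Let $V^{+a}$ denote the semigroup after adding $a\vartheta(x)u^2$ to the medium. The Mecke formula, stationarity and (5.1) give
$$\Psi(\theta)=\int\nu(da)\,\frac1\tau\int_0^\tau\!\!\int a\vartheta(y)\,\mathsf E\big[(V^{+a}_s\theta(y))^2\big]\,dy\,ds.$$
By Lemma 6(c), $0\le\theta U^{a\theta}_s-V^{+a}_s\theta\le D_\tau\theta$ for $s\le\tau$. Hence $\rho(\theta)=\int J_\theta(a\theta)\,\nu(da)$, where
$$0\le J_\theta(a)\le K_\tau(a),\qquad K_\tau(a)-J_\theta(a)\le Ca\,\omega(\tau).$$

Let $\nu_\theta$ be the image of $\nu/\bar\nu(\chi/\theta)$ under $a\mapsto a\theta/\chi$. By Karamata's theorem, $(1\wedge a)\nu_\theta(da)$ converges weakly on $(0,\infty)$ to $(1\wedge a)\gamma a^{-1-\gamma}da$.

Suppose $\chi^{-1}K_\tau(\chi a)$ converges pointwise to a continuous function $K(a)$. By monotonicity the convergence is locally uniform. The preceding bounds then give
$$\frac{\rho(\theta)}{\chi\,\bar\nu(\chi/\theta)}=\int\chi^{-1}J_\theta(\chi a)\,\nu_\theta(da)\to\int_0^\infty K(a)\,\gamma a^{-1-\gamma}da. \tag{5.3}$$

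If $d\ge3$, then $U^a_s$ decreases to the stationary solution. Thus $K_\tau$ converges to the function $K$ in the statement. It is continuous because $K$ is nondecreasing and $K(a)/a$ is nonincreasing.

If $d=2$, fix $a$ and a point $y_0\in\operatorname{supp}\vartheta$. Put $a'=a\|\vartheta\|_1$ and $h(s)=U^{\chi a}_s(y_0)$. For $y,y'\in\operatorname{supp}\vartheta$ and $r\ge1$, we have $p_r(y-y')=(2\pi r)^{-1}+O(r^{-2})$. The integral equation therefore gives $U_s^{\chi a}=h(s)+O(\chi)$ on the support, and
$$1-h(s)=\frac{a'}{\log\tau}\int_1^sh(s-r)^2\,\frac{dr}r+O(\chi)\qquad(1\le s\le\tau).$$

Let $v\in(0,1)$ solve $v+a'v^2=1$. Since $h$ is nonincreasing,
$$1-h(s)\ge a'h(s)^2\,\frac{\log s}{\log\tau}-O(\chi).$$
So $h\le v+o(1)$ on $[\tau/\log\tau,\tau]$. Splitting the integral at $r=\tau/2$ gives
$$1-h(\tau)\le a'h(\tau/2)^2+O(\chi)\le a'v^2+o(1).$$
Thus $h\to v$ uniformly on that interval, and $K(a)=a'v^2=1-v$.

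After integration by parts, the limit in (5.3) equals
$$\|\vartheta\|_1^\gamma\int_0^1\Big(\frac{v^2}{1-v}\Big)^\gamma dv=\|\vartheta\|_1^\gamma\,\mathrm B(1+2\gamma,1-\gamma).$$
Finally, (5.3) gives $\rho(\theta)=\theta^{\gamma+o(1)}$. Hence $\log\tau\sim\gamma\log(1/\theta)$, which identifies $\chi$ asymptotically. ∎

## 6. Proof of Theorem 3

Put $\theta=\theta_k$ and $N=k^2$ in cases (a) and (b). Put $\theta=k^{-d}$ and $N=N_k$ in case (c). Let $\Lambda=N\rho(\theta)$.

In (a) and (c), $\Lambda\to c$. In (c), also $N=k^{\gamma d+o(1)}=o(k^2)$.

In (b), $\theta=k^{-(d+2)/(1+\gamma)+o(1)}$. Since $\gamma d>2$, we get $\Lambda\sim ck^{-d}/\theta\to0$. By (5.2), $\rho(\theta)^2\ge c'\Psi(\theta)$, so $\Lambda\ge c''N^{-(d-2)/4}$.

All three cases therefore lie in the range of Theorem 1. By (R), this remains true if $N$ and $\theta$ are multiplied by constants.

**Removing the medium.** Fix times $0=t_0\le t_1\le\dots\le t_m$ and test functions $\varphi_i$. Put $f_i=\theta\varphi_i(\cdot/k)$, and define
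$$F_{m+1}=0,\qquad F_i=V_{N(t_i-t_{i-1})}(f_i+F_{i+1}).$$
For the superprocess, the Markov property gives
$$-\log\mathbb E\exp\Big(-\sum_i\langle X_{Nt_i},f_i\rangle\Big)=\langle X_0,F_1\rangle.$$
For particles, replace $X_0$ by the Poisson intensity and $f_i+F_{i+1}$ by $1-e^{-f_i}(1-F_{i+1})$. By Lemma 6(a), this changes $F_1$ by $O(\theta^2w_k)$ for a suitable $\alpha>0$. By (5.2) the change is $o(\theta\Lambda)w_k$, which does not affect the limits below.

Define $\bar F_i$ by the superprocess recursion with $\bar V$ in place of $V$. By (4.6), each $f_i+\bar F_{i+1}$ has the form $C\theta\varphi(\cdot/k)$, with $\varphi$ in one fixed class $\mathcal F(\alpha,\varpi)$, $\alpha>0$. Theorem 1, Lemma 6(a) and (4.5) give
$$|F_1-\bar F_1|\le C\theta\Lambda\,w_k\sum_{i=1}^m\big(\delta+S_{2Nt_{i-1}}\mathcal E_N\big). \tag{6.1}$$
Since $\mathcal E_N$ is stationary and $\delta$ is arbitrary,
$$\frac1{\theta\Lambda}\int|F_1-\bar F_1|(kx)\,\mu(dx)\to0\quad\text{in }L^1(\mathsf P). \tag{6.2}$$

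For almost sure convergence, set
$$\mathcal M_N=\mathcal E_N(0)\vee\sup_{R>0}\frac1{|B(0,R)|}\int_{B(0,R)}\mathcal E_N.$$
Wiener's maximal ergodic inequality for stationary fields [W] gives $\mathsf P(\mathcal M_N>\varepsilon)\le C\varepsilon^{-1}\mathsf E\mathcal E_N(0)$. Since $\mathcal M_N$ is nonincreasing, it tends to $0$ almost surely.

Every average of $\mathcal E_N$ against a radially decreasing probability density is at most $\mathcal M_N$. Convolutions of such densities are again radially decreasing. Thus (6.1) gives almost sure convergence in (6.2) when $\mu=\delta_0$ or $\mu$ has a bounded density. Only countably many pairs $(A,\delta)$ are needed, so one null set serves for all times and test functions.

**The deterministic limit.** The functions $\theta^{-1}\bar F_i(k\,\cdot)$ are obtained by solving
$$\partial_tv=\frac N{2k^2}\Delta v-\Lambda\Psi_\theta(v),\qquad\Psi_\theta(v)=\frac{\Psi(\theta v)}{\Psi(\theta)}.$$
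By (R) and the monotonicity of $\rho$, we have $\Psi_\theta(v)=v^{1+\gamma}+o(1)\,v$, uniformly for bounded $v$. All the solutions involved are bounded by $Cw$.

In (a) and (c), Gronwall's inequality for the integral equation gives uniform convergence to the solutions of $\partial_tv=\frac12\Delta v-cv^{1+\gamma}$ and $\partial_tv=-cv^{1+\gamma}$, respectively. Dominated convergence and (6.2) prove these two cases.

In (b), summing the integral equations over the time intervals gives
$$\sum_jS_{t_j}\varphi_j-\theta^{-1}\bar F_1(k\,\cdot)=\Lambda\int_0^{t_m}S_r\Psi_\theta(h_r)\,dr,$$
where
$$h_r=\sum_{j:\,t_j>r}S_{t_j-r}\varphi_j+O(\Lambda w).$$
Multiply by $k^d\theta$ and integrate against $\mu$. We have $\Lambda\to0$ and $k^d\theta\Lambda=k^{d+2}\Psi(\theta)\to c$. By (6.2), the logarithm of the centred Laplace transform converges to $c\mathcal L$. ∎

The variables in (b) are signed. Convergence of their Laplace transforms on the positive orthant still implies convergence in law. Indeed, after exponential tilting at an interior point, the moment generating functions converge near the origin.

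## 7. Proof of Theorem 4 and Corollary 5

Extend $V_t$ to nonnegative functions of polynomial growth by monotone convergence. Lemma 6(a) and the semigroup property persist.

Apply Theorem 1 with $\alpha=0$ and $\varphi=1$. Since $\mathcal E_N(0)\to0$ almost surely, we obtain, almost surely and for all $a,s>0$,
$$\frac{V_{st}(aq(t))(0)}{q(t)}\to(a^{-\gamma}+s)^{-1/\gamma}. \tag{7.1}$$
We will show that, almost surely, every $f\ge1$ of polynomial growth satisfies
$$V_tf(0)\sim q(t). \tag{7.2}$$
The lower bound follows from (7.1) by letting $a\to\infty$. The upper bound takes three steps.

**Step 1: a locally uniform contraction.** Choose $\theta_N$ with $N\rho(\theta_N)=1$. Then $\bar V_N\theta_N/\theta_N\to(1+\gamma)^{-1/\gamma}\le1/2$. Theorem 1 with $\delta=1/10$ gives, for large $N$,
$$V_{2N}\theta_N\le S_NV_N\theta_N\le\theta_N\big(\tfrac7{10}+S_N\mathcal E_N\big).$$
If $|y-y'|\le\sqrt N$, then $S_N\mathcal E_N(y)\le CS_{2N}\mathcal E_N(y')$. A covering argument and Markov's inequality therefore give
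$$\mathsf P\Big(\sup_{|y|\le\sqrt N(\log N)^5}S_N\mathcal E_N(y)>\tfrac1{10}\Big)\le C(\log N)^{5d}\operatorname{neg}(N).$$
This is summable over powers of $2$.

By Lemma 6(b), $V_s\theta/\theta$ is nonincreasing in both $s$ and $\theta$. Choose a power of two $N\in(s/4,s/2]$. Borel–Cantelli shows that, almost surely, for all large $s$,
$$V_s\theta(y)\le\tfrac45\theta\qquad\text{whenever }s\rho(\theta)\ge4\text{ and }|y|\le\sqrt s(\log s)^4. \tag{7.3}$$

**Step 2: descending through the levels.** Suppose $f(y)\le C_f(1+|y|)^p$. For a constant $K_0\ge1$, set
$$h_j=K_0q(t)(5/4)^j,\qquad s_j=\frac t{2j^2},\qquad t_j=t-\sum_{i=1}^js_i,\qquad R_j=(j+1)\sqrt t\log t.$$
All $t_j$ are positive. Let $J$ be the first index with $h_J\ge t^{p+1}$. Since $q(t)=t^{-1/\gamma+o(1)}$, we have $J=O(\log t)$.

Potter's bound for regularly varying functions and the monotonicity of $\rho$ give
$$s_j\rho(h_j)\ge\min\Big\{\frac{K_0^{\gamma/2}(5/4)^{j\gamma/2}}{4\gamma j^2},\ \frac{ct}{J^2}\Big\}\qquad(1\le j\le J).$$
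For a suitable $K_0=K_0(\gamma)$ and large $t$, this is at least $4$. Also, $R_J\le\sqrt{s_j}(\log s_j)^4$ for these $j$. Thus (7.3) applies at each level.

Let $e_t=\exp(-c\log^2t)$ with $c$ small. We claim that
$$V_{t_j}f\le h_j+(J-j)e_t\qquad\text{on }B(0,R_j),\quad0\le j\le J.$$
For $j=J$, this follows from $V_{t_J}f\le S_{t_J}f$. For the downward induction step, use
$$V_{t_{j-1}}f\le V_{s_j}h_j+S_{s_j}(V_{t_j}f-h_j)^+.$$
On $B(0,R_{j-1})$, the first term is at most $h_{j-1}$ by (7.3). In the second term, the ball $B(0,R_j)$ contributes at most $(J-j)e_t$. Its complement contributes at most $e_t$, by Gaussian tails and polynomial growth. This proves the claim.

Taking $j=0$, we get
$$V_tf\le2K_0q(t)\qquad\text{on }B(0,\sqrt t\log t). \tag{7.4}$$

**Step 3: the sharp constant.** Fix $\varepsilon\in(0,1)$ and apply (7.4) at time $\varepsilon t$. Regular variation of $q$, Lemma 6(a) and Gaussian tails give, for some $a=a(\varepsilon)$,
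$$V_tf(0)\le V_{(1-\varepsilon)t}(aq(t))(0)+o(q(t)).$$
By (7.1), $\limsup V_tf(0)/q(t)\le(1-\varepsilon)^{-1/\gamma}$. This proves (7.2).

**Survival probabilities.** For particles, $\mathbb P(X_t\neq0)=V_t1(0)$, so (7.2) applies directly.

For superprocesses, $\mathbb P(X_t\ne0)=1-e^{-V_t\infty(0)}$, where $V_t\infty=\lim_nV_tn$. By (1.6), for large $C_0$ the function
$$C_0(1+|x|^2)^{p/2}/(s+\varepsilon)$$
is a supersolution for $0\le s\le1$ and every $\varepsilon\in(0,1]$. Hence $V_1\infty\le f:=C_0(1+|x|^2)^{p/2}$, and
$$V_t1\le V_t\infty\le V_{t-1}f.$$
Again (7.2) gives $\mathbb P(X_t\ne0)\sim q(t)$.

In both cases, (7.1) gives
$$1-\mathbb Ee^{-aq(t)\langle X_t,1\rangle}\sim q(t)\,(1+a^{-\gamma})^{-1/\gamma}.$$
Dividing by the survival probability proves the Yaglom limit. ∎

**Proof of Corollary 5.** The medium (1.1) is the case $\vartheta=1_{B(0,1)}$ and $\bar\nu(a)=b^\gamma a^{-\gamma}/\Gamma(1-\gamma)$ of Theorem 2(iii). This gives both formulas for $\Psi$.

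For item 1, apply Theorem 3(b) with $\theta_k=k^{\varkappa-d}=k^{-(d+2)/(1+\gamma)}$. For item 2, apply Theorem 3(a) with $\theta_k=k^{-2/\gamma}$.

It remains to check (1.6). Partition $\mathbb R^d$ into congruent cubes $Q$ of diameter less than $1$. Then $\Xi(B(x,1))\ge\Xi(Q)$ for $x\in Q$, and
$$\mathsf P(\Xi(Q)\le\varepsilon)\le e\,\mathsf Ee^{-\Xi(Q)/\varepsilon}=\exp(1-|Q|\varepsilon^{-\gamma}).$$
Borel–Cantelli gives (1.6) with $p=1$, so Theorem 4 applies. ∎
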